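\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\pv}[1]{\mathsf{#1}}
\newcommand{\LI}{\mathscr L\mathsf I}
\newcommand{\malcev}{\mathbin{\text{\textcircled{\scriptsize$m$}}}}
\newcommand{\R}{\mathrel{\mathcal R}}
\newcommand{\leR}{\leq_{\mathcal R}}
\newcommand{\ltR}{<_{\mathcal R}}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}

\begin{document}

\title[Three operators that preserve locality]{An elementary proof that
three Mal'cev operators preserve locality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  A short proof is given of the theorem of Costa and Escada according to
  which the operators $\pv K\malcev(\_)$, $\pv D\malcev(\_)$ and
  $\LI\malcev(\_)$ preserve the locality of pseudovarieties of monoids and
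  of monoidal pseudovarieties of semigroups. The required division is read
  off from an explicit finite automaton. The argument applies to all local
  pseudovarieties of semigroups containing the semilattices, and it uses
  neither profinite methods nor any earlier locality theorem.
\end{abstract}

\keywords{Local pseudovarieties; semigroupoids; Mal'cev products; Green's
  relations; automata}
\subjclass[2020]{Primary 20M07, 20M35}

\maketitle

\section{Introduction}

A pseudovariety $\pv V$ of monoids is called \emph{local} when every finite
category with all its local monoids in $\pv V$ divides a member of $\pv V$.
For a pseudovariety of semigroups one asks the same of finite semigroupoids.
The notion is due to Tilson~\cite{Tilson}, and it is one of the main tools
for computing semidirect products of pseudovarieties.

Let $\pv K$, $\pv D$ and $\LI$ be the pseudovarieties of finite semigroups
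in which, respectively, $es=e$, $se=e$ and $ese=e$ for every idempotent $e$
and every element~$s$. Steinberg~\cite{Steinberg} showed that the Mal'cev
product $\LI\malcev\pv V$ is local if $\pv V$ is a local pseudovariety of
monoids containing the Brandt monoid $B_2^1$, and asked whether the last
condition can be dropped. The pseudovarieties left out are those contained
in $\pv{DS}$, the pseudovariety in which regular $\mathcal J$-classes are
subsemigroups. Some of them had been dealt with by
Almeida~\cite{AlmeidaDA}, notably the pseudovariety $\pv{Sl}$ of
semilattices, for which the product is $\pv{DA}$. Place and
Segoufin~\cite{PS} later found a combinatorial proof of the locality
of~$\pv{DA}$.

The question was settled by Costa and
Escada~\cite[Theorems~4.7 and~4.8]{CE}: if $\pv V$ is a local pseudovariety
of monoids, or a local monoidal pseudovariety of semigroups, then
$\pv Z\malcev\pv V$ is local for $\pv Z\in\{\pv K,\pv D,\LI\}$. Using
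Tilson's Delay Theorem and the semilocal theory, they reduce the problem to
the inclusion
\begin{equation}\label{eq:inclusion}
  \pv Z\malcev(\pv V\ast\pv D_k)\subseteq(\pv Z\malcev\pv V)\ast\pv D_k,
\end{equation}
where $\pv D_k$ is defined by $yx_1\cdots x_k=x_1\cdots x_k$. Their proof
of~\eqref{eq:inclusion} combines three basis theorems (for Mal'cev
products, semidirect products and globals), the locality of
$\pv{DS}$~\cite{JT}, and a study of implicit operations on
$\pv{DS}\ast\pv D_k$.

We prove the same theorem without these tools. Apart from the elementary
properties of Green's relations and of division, the proof quotes one
textbook fact: a pseudovariety not containing $B_2$ is contained in
$\pv{DS}$. The new ingredient is the automaton of
Subsection~\ref{ss:automaton}. While reading a path, it stores the edge at
which the current $\mathcal R$-class was entered, together with the image,
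in a semigroup of $\pv V$, of what has been read since. Its state
determines the value of the path, and a look at its cycles shows that its
transition semigroup belongs to $\pv K\malcev\pv V$.

Several other ingredients have earlier sources. The plan of passing to a
quotient whose local semigroups lie in $\pv V$, and then lifting a
division, is Steinberg's, and so is the treatment of the case
$B_2\in\pv V$~\cite{Steinberg}. Cutting a word where its
$\mathcal R$-class drops is a standard device. Lemma~\ref{l:exits} is a
version for semigroupoids of a familiar property of $\pv{DS}$; see
\cite[Lemma~1]{KL} for $\pv{DA}$, and~\cite{PS} for a local form. The
automaton is a relative of the partially ordered automata associated with
$\mathcal R$-trivial monoids~\cite{BF}.

Section~\ref{s:congruence} gives short proofs of the known facts about
Mal'cev products that we need. The main results are in
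Section~\ref{s:main}, with the construction on which they rest postponed to
Section~\ref{s:lifting}. Although~\eqref{eq:inclusion} is no longer needed
for locality, we recover it in Section~\ref{s:delay}.

\section{Preliminaries}

For background we refer to~\cite{AlmeidaBook,RS}. Semigroups and
semigroupoids are finite unless they are free. The empty semigroup belongs
to every pseudovariety of semigroups. We write $s^\omega$ for the
idempotent power of $s$. Recall that finite semigroups are \emph{stable}:
if $s\leR t$ and $s\mathrel{\mathcal J}t$, then $s\R t$, and dually.

The Brandt semigroup $B_2$ consists of the four $2\times2$ matrix units
$E_{ij}$ and the zero matrix. For every pseudovariety of semigroups $\pv V$
one has~\cite[Lemma~2.2.3]{RS}
\begin{equation}\label{eq:dichotomy}
  B_2\notin\pv V\implies\pv V\subseteq\pv{DS}.
\end{equation}

A \emph{$\pv Z$-morphism} is a homomorphism $h\colon T\to M$ such that
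$h^{-1}(e)\in\pv Z$ for all idempotents $e\in M$. The semigroups $T$ with a
$\pv Z$-morphism into a member of $\pv V$ form a class closed under
subsemigroups and finite products, and $\pv Z\malcev\pv V$ consists of
their homomorphic images. If $\pv V$ is a pseudovariety of monoids, one
uses monoids and monoid homomorphisms instead. In that case $\pv V_{\pv S}$
denotes the class of semigroups dividing a member of $\pv V$; the
pseudovarieties of this form are the \emph{monoidal} ones.

We identify a semigroupoid $C$ with its set of edges, which are composed
from left to right. Edges or paths are \emph{coterminal} if they have the
same origin and the same terminus; congruences relate only coterminal
edges. The loops at a vertex $p$ form the \emph{local semigroup} $C_p$. We
denote by $C^I$ the result of adjoining a new identity $1_p$ at each vertex
$p$, even where there already is one. A semigroup $S$ is a semigroupoid
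with one vertex, and the new identity of $S^I$ is written $1$. For
$x,y\in C^I$, we write $x\leR y$ if $x=yw$ for some $w\in C^I$. The
associated equivalence is $\mathcal R$, and the strict order is~$\ltR$.

A \emph{division} from $C$ to a semigroup $M$ assigns to each edge $s$ a
nonempty set $\tau(s)\subseteq M$, so that
$\tau(s)\tau(t)\subseteq\tau(st)$ whenever $st$ is defined, and distinct
coterminal edges receive disjoint sets. For a division from a category to a
monoid, the sets assigned to identities must also contain the identity. The
semigroupoids dividing a member of $\pv V$ form the pseudovariety
$g\pv V$, and those whose local semigroups lie in $\pv V$ form
$\ell\pv V$. Always $g\pv V\subseteq\ell\pv V$, and $\pv V$ is local when
equality holds.

It is convenient to express division with words. Let $A$ be the set of
edges of $C$, regarded as an alphabet. A \emph{path} is a word $u\in A^+$
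whose consecutive letters are composable, and $[u]$ is its product in $C$.
For a congruence $\kappa$ on $C$, we have $C/\kappa\in g\pv V$ if and only
if there is a homomorphism $\psi\colon A^+\to M$, with $M\in\pv V$, such
that
\begin{equation}\label{eq:division}
  \psi(u)=\psi(v)\implies[u]\mathrel\kappa[v]
  \qquad\text{for all coterminal paths $u,v$.}
\end{equation}
Indeed, given a division $\tau$, choose $\psi(a)\in\tau(a/\kappa)$ for each
letter $a$. Given $\psi$, let $\tau(s/\kappa)$ be the set of all $\psi(u)$
such that $u$ is a path and $[u]\mathrel\kappa s$. The same argument
applies when $A$ is the set of edges of any finite graph generating~$C$.

\section{The action on $\mathcal R$-classes}\label{s:congruence}

Each edge $s$ of a semigroupoid $C$ induces a partial map $x\mapsto xs$ on
$C^I$, whose domain consists of the $x$ such that $xs$ is defined and
$xs\R x$. Since $xst\R x$ holds exactly when $xs\R x$ and $xst\R xs$, the
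map induced by a product is the composite of the maps induced by the
factors. We therefore obtain a congruence $\sim$ on $C$ by identifying
coterminal edges that induce the same map. Explicitly, $s\sim t$ means that
\begin{equation*}
  (xs\R x\ \text{ or }\ xt\R x)\implies xs=xt
\end{equation*}
for all $x\in C^I$ ending at the origin of $s$ and $t$. Taking $x=s=e$, we
see that
\begin{equation}\label{eq:left-zero}
  e=e^2,\ e\sim t\implies et=e.
\end{equation}
On semigroups this is the classical congruence attached to
$\pv K\malcev(\_)$; see \cite{HW} and \cite[Section~4.6]{RS}. We call
$z\in C$ a \emph{weak inverse} of $s$ if $zsz=z$.

\begin{lema}\label{l:weak}
  Coterminal edges $s,t$ satisfy $s\sim t$ if and only if $zs=zt$ whenever
  $z$ is a weak inverse of $s$ or of $t$.
\end{lema}

\begin{proof}
  The condition is necessary because $zsz=z$ implies $zs\R z$. Conversely,
  assume it holds and that, say, $xsw=x$ with $w\in C^I$. Choose $n\geq1$
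  with $(sw)^n$ idempotent, and put $z=w(sw)^{2n-1}$. Then $zsz=z$ and
  $xsz=x$, whence $xs=xszs=xszt=xt$.
\end{proof}

\begin{lema}\label{l:theta}
  Let $S\in\pv Z\malcev\pv V$, where $\pv Z\in\{\pv K,\LI\}$ and $\pv V$ is
  a pseudovariety of semigroups. There is a reflexive and symmetric relation
  $\theta$ on $S$, compatible with multiplication, such that:
  \begin{enumerate}
  \item $S/\kappa\in\pv V$ for every congruence $\kappa$ containing $\theta$;
  \item if $s\mathrel\theta t$ and $zsz=z$, then $zt=zs$ in case
    $\pv Z=\pv K$, and $ztz=z$ in case $\pv Z=\LI$.
  \end{enumerate}
\end{lema}

\begin{proof}
  Take an onto homomorphism $\pi\colon T\to S$ and a $\pv Z$-morphism
  $h\colon T\to M$ with $M\in\pv V$. Let
  $\theta=\{(\pi(s),\pi(t))\mid h(s)=h(t)\}$. In (1), the semigroup
  $S/\kappa$ is a homomorphic image of $h(T)$.

  For (2), lift $s,t,z$ to $T$, keeping their names, so that $h(s)=h(t)$.
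  Replacing $z$ by $z(sz)^{2n-1}$, with $(sz)^n$ idempotent, does not
  change $\pi(z)$, so we may assume that $zsz=z$ in $T$. Then $e=zs$ is
  idempotent, $ez=z$ and $h(zt)=h(e)$. If $\pv Z=\pv K$, then
  $zt=e(zt)=e=zs$. If $\pv Z=\LI$, then $ztz=e(zt)ez=ez=z$.
\end{proof}

\begin{prop}\label{p:quotient}
  Let $\pv V$ be a pseudovariety of semigroups. A semigroup $S$ belongs to
  $\pv K\malcev\pv V$ if and only if $S/{\sim}\in\pv V$. A semigroupoid $C$
  belongs to $\ell(\pv K\malcev\pv V)$ if and only if
  $C/{\sim}\in\ell\pv V$.
\end{prop}

\begin{proof}
  If $S\in\pv K\malcev\pv V$, then the two lemmas give
  $\theta\subseteq{\sim}$, and so $S/{\sim}\in\pv V$. Conversely,
  $S\to S/{\sim}$ is a $\pv K$-morphism by~\eqref{eq:left-zero}. Finally, a
  weak inverse of a loop at $p$ is a loop at $p$. By Lemma~\ref{l:weak},
  the congruence $\sim$ of $C$ thus restricts to the congruence $\sim$ of
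  each $C_p$.
\end{proof}

The next result is due to Auinger, Hall, Reilly and Zhang. It serves, as
in~\cite{CE}, to pass from $\pv K$ and $\pv D$ to $\LI$.

\begin{prop}[\cite{AHRZ}]\label{p:alternation}
  For a pseudovariety of semigroups $\pv V$, let $\pv V_0=\pv V$ and
  $\pv V_{n+1}=\pv K\malcev(\pv D\malcev\pv V_n)$. Then $\LI\malcev\pv V$
  is the union of the ascending chain $(\pv V_n)_{n\geq0}$.
\end{prop}

\begin{proof}
  Let $S\in\pv K\malcev(\LI\malcev\pv V)$. Then $S/{\sim}$ is an image of a
  semigroup $T$ with an $\LI$-morphism $h$ into a member of $\pv V$. The
  pairs in $S\times T$ whose coordinates have the same image in $S/{\sim}$
  form a semigroup mapping onto $S$. On it, $(s,t)\mapsto h(t)$ is an
  $\LI$-morphism: if $(e,f)$ is idempotent and $h(t)=h(f)$, then $ftf=f$,
  so $ese\sim e$, and $ese=e$ by~\eqref{eq:left-zero}. Hence
  $S\in\LI\malcev\pv V$. This and its dual show that
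  $\pv V_n\subseteq\LI\malcev\pv V$ for all $n$.

  Now let $S\in\LI\malcev\pv V$ be of least size outside
  $\bigcup_n\pv V_n$. By Proposition~\ref{p:quotient} and its dual, both
  $\sim$ and the dual congruence are trivial on $S$. Take $\theta$ as in
  Lemma~\ref{l:theta}; it is not the equality relation, as $S\notin\pv V$.
  Any distinct $\theta$-related elements $s,t$ have the same weak inverses.
  By Lemma~\ref{l:weak} and its dual, among these there are $z,z'$ with
  $zs\neq zt$ and $sz'\neq tz'$. Both $(zs,zt)$ and $(sz',tz')$ are pairs
  of $\theta$-related idempotents, the first in the $\mathcal R$-class of
  $z$ and the second in the $\mathcal L$-class of $z'$.

  Among the pairs $(e,f)\in\theta$ of distinct idempotents that are
  $\mathcal R$- or $\mathcal L$-equivalent, choose one whose
  $\mathcal J$-class is minimal. By symmetry, assume that $e\R f$. The
  previous paragraph yields another such pair $(ez',fz')$, contained in an
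  $\mathcal L$-class. Its members are $\leR e$, so by minimality and
  stability they are $\mathcal R$-equivalent to $e$. This is absurd, since
  an $\mathcal H$-class has at most one idempotent.
\end{proof}

\section{Main results and applications}\label{s:main}

\subsection{Lifting divisions}

The results of this section all come from the following theorem, proved in
Section~\ref{s:lifting}.

\begin{teor}\label{t:lifting}
  Let $\pv V$ be a pseudovariety of semigroups containing $\pv{Sl}$, and
  let $C$ be a semigroupoid. If $C/{\sim}\in g\pv V$, then
  $C\in g(\pv K\malcev\pv V)$.
\end{teor}

\subsection{Preservation of locality}

\begin{teor}\label{t:semigroups}
  Let $\pv V$ be a local pseudovariety of semigroups which is monoidal or
  contains $\pv{Sl}$. Then $\pv K\malcev\pv V$, $\pv D\malcev\pv V$ and
  $\LI\malcev\pv V$ are local.
\end{teor}

\begin{proof}
  Suppose that $\pv{Sl}\subseteq\pv V$. If $C\in\ell(\pv K\malcev\pv V)$,
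  then $C/{\sim}\in\ell\pv V=g\pv V$ by Proposition~\ref{p:quotient}, and
  so $C\in g(\pv K\malcev\pv V)$ by Theorem~\ref{t:lifting}. Thus
  $\pv K\malcev\pv V$ is local. Reversing all edges and products, we
  conclude the same for $\pv D\malcev\pv V$. It follows that all the
  $\pv V_n$ of Proposition~\ref{p:alternation} are local. A semigroupoid in
  $\ell(\LI\malcev\pv V)$ has finitely many vertices, so for some $n$ it
  lies in $\ell\pv V_n=g\pv V_n\subseteq g(\LI\malcev\pv V)$.

  It remains to see that a local monoidal $\pv V$ contains $\pv{Sl}$. A
  monoid which is not a group has a submonoid isomorphic to the two-element
  semilattice $U_1$, which generates $\pv{Sl}$. So the only alternative is
  that $\pv V$ consists of groups. Consider then the semigroupoid formed by
  an idempotent loop $e$ at a vertex $p$ and two distinct edges $a$ and
  $ea$ from $p$ to another vertex. It belongs to $\ell\pv V$. It does not
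  belong to $g\pv V$, by~\eqref{eq:division}, because a homomorphism into a
  group of order $n$ identifies the paths $a$ and $e^na$.
\end{proof}

The version for monoids is obtained by adjoining identities.

\begin{teor}\label{t:monoids}
  For every local pseudovariety of monoids $\pv V$ and every
  $\pv Z\in\{\pv K,\pv D,\LI\}$, the pseudovariety of monoids
  $\pv Z\malcev\pv V$ is local.
\end{teor}

\begin{proof}
  If $h$ is a $\pv Z$-morphism from a monoid $T$ to a group, then
  $h^{-1}(1)$ is a monoid in $\LI$, hence trivial. So $T$ has only one
  idempotent, it is a group, and $h$ is injective. Therefore
  $\pv Z\malcev\pv V=\pv V$ if $\pv V$ consists of groups.

  Otherwise $U_1\in\pv V$. As $M^I$ embeds in $M\times U_1$ for every
  monoid $M$, we have $S^I\in\pv V$ for all $S\in\pv V_{\pv S}$. Hence, if
  $C\in\ell\pv V_{\pv S}$, then the category $C^I$ divides a member of
  $\pv V$, and so does $C$. That is, $\pv V_{\pv S}$ is local.

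  Let now $C$ be a category with local monoids in $\pv Z\malcev\pv V$. By
  Theorem~\ref{t:semigroups}, there is a division of semigroupoids $\tau$
  from $C$ to some $S\in\pv Z\malcev\pv V_{\pv S}$. Here $S$ is an image of
  a semigroup $T$ with a $\pv Z$-morphism to some $M\in\pv V_{\pv S}$.
  Adjoining new identities to all three shows that
  $S^I\in\pv Z\malcev\pv V$. Adding $1$ to $\tau(e)$ for each identity $e$
  of $C$, we get a division of categories from $C$ to~$S^I$.
\end{proof}

\subsection{An application to semidirect products}

Theorem~\ref{t:lifting} also yields the inclusion from which the original
proof starts. The deduction is in Section~\ref{s:delay}.

\begin{teor}[{\cite[Theorem~4.3]{CE}}]\label{t:delay}
  The inclusion~\eqref{eq:inclusion} holds for all
  $\pv Z\in\{\pv K,\pv D,\LI\}$, all $k\geq1$, and all pseudovarieties of
  semigroups $\pv V$ containing $\pv{Sl}$.
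\end{teor}

\section{Proof of Theorem~\ref{t:lifting}}\label{s:lifting}

Let $A$ be the set of edges of $C$. By hypothesis there is a homomorphism
$\psi\colon A^+\to M$, with $M\in\pv V$, such that
\begin{equation}\label{eq:psi}
  \psi(u)=\psi(v)\implies[u]\sim[v]
  \qquad\text{for all coterminal paths $u,v$.}
\end{equation}
We shall define a homomorphism $\alpha$ from $A^+$ to a finite semigroup,
and a homomorphism $\beta$ from $A^+$ to a member of $\pv V$, with two
properties:
\begin{enumerate}
\item[(a)] if $u,v$ are coterminal paths and $\alpha(u)=\alpha(v)$, then
  $[u]=[v]$;
\item[(b)] if $u,v\in A^+$, $\beta(u)=\beta(v)$ and $\alpha(u)$ is
  idempotent, then $\alpha(uv)=\alpha(u)$.
\end{enumerate}
This suffices. By (b), the second projection of
$\{(\alpha(u),\beta(u))\mid u\in A^+\}$ is a $\pv K$-morphism, so
$\alpha(A^+)\in\pv K\malcev\pv V$. By (a) and~\eqref{eq:division}, it
follows that $C\in g(\pv K\malcev\pv V)$.

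\subsection{The case $B_2\in\pv V$}

Following~\cite{Steinberg}, make $C\cup\{0\}$ a semigroup by declaring all
undefined products to be $0$. Let $\alpha(u)=[u]$ if $u$ is a path, and
$\alpha(u)=0$ otherwise. Property (a) is obvious.

For each vertex $p$, define $\beta_p\colon A^+\to B_2$ on letters by
$\beta_p(a)=E_{ij}$, where $i=1$ if and only if $a$ starts at $p$, and
$j=1$ if and only if $a$ ends at $p$. A word $u$ is a path exactly when no
$\beta_p(u)$ is zero, and then these matrices determine its origin and
terminus. Let $\beta$ have as components $\psi$ and all the $\beta_p$.
Property (b) is trivial if $\alpha(u)=0$. Otherwise $u$ and $v$ are
coterminal paths, $[u]\sim[v]$ by~\eqref{eq:psi}, and $[u][v]=[u]$
by~\eqref{eq:left-zero}.

\subsection{The case $B_2\notin\pv V$}\label{ss:automaton}

By~\eqref{eq:dichotomy}, the local semigroups of $C/{\sim}$ belong to
$\pv{DS}$. This is used only in the next lemma.

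\begin{lema}\label{l:exits}
  Let $x,y\in C^I$ be $\mathcal R$-equivalent edges, both ending at the
  origin of $a\in A$. If $xa\R x$, then $ya\R y$.
\end{lema}

\begin{proof}
  Let $p$ be the origin of $a$. We may assume that $x\neq y$. Then there
  are $s,t\in C_p$ with $xs=y$, $yt=x$ and $s\leR a$. The idempotents
  $e=(st)^\omega$ and $f=(ts)^\omega$ are $\mathcal J$-equivalent in $C_p$.
  In $C_p/{\sim}\in\pv{DS}$, the image of $fe$ is thus
  $\mathcal J$-equivalent to that of $f$, and so $\mathcal R$-equivalent to
  it by stability. Hence $f\sim fer$ for some $r\in C_p^I$. Since $yf=y$,
  the definition of $\sim$ gives $y=yf=yfer=yer\leR ya$.
\end{proof}

Call a letter $a$ an \emph{exit} of $x\in C^I$ if $ya\ltR y$ for some
$y\R x$ such that $ya$ is defined. By Lemma~\ref{l:exits}, we then have
$ya\ltR y$ for \emph{every} such $y$.

Extend $\psi$ to a monoid homomorphism $A^*\to M^I$, and agree that
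$x[u]=x$ when $u$ is empty. Say that a pair $(x,m)\in C^I\times M^I$
\emph{represents} $y\in C^I$ if
\begin{equation*}
  y\R x\quad\text{and}\quad
  y=x[u]\ \text{ for some possibly empty path $u$ with $\psi(u)=m$.}
\end{equation*}

\begin{lema}\label{l:unique}
  A pair represents at most one edge with a given terminus.
\end{lema}

\begin{proof}
  Let $x[u]$ and $x[v]$ be two such edges, with $\psi(u)=\psi(v)$. Either
  $u$ and $v$ are both empty, or they are nonempty coterminal paths. In the
  latter case $[u]\sim[v]$ by~\eqref{eq:psi}, and $x[u]\R x$ gives
  $x[u]=x[v]$.
\end{proof}

Consider the automaton over $A$ whose states are the pairs in
$C^I\times M^I$ and a sink $\bot$, with transitions
\begin{equation*}
  (x,m)\cdot a=
  \begin{cases}
    (x,m\psi(a)) & \text{if $a$ is not an exit of $x$;}\\[2pt]
    (ya,1) & \text{if $a$ is an exit of $x$, and $(x,m)$ represents}\\
           & \text{an edge $y$ ending at the origin of $a$;}\\[2pt]
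    \bot & \text{otherwise.}
  \end{cases}
\end{equation*}
It is deterministic by Lemma~\ref{l:unique}. For $u\in A^+$, let
$\alpha(u)$ be the transformation of the states induced by $u$, and let
$\beta(u)=(\psi(u),c(u))$, where $c(u)$ is the set of letters of $u$. The
subsets of $A$ form a semilattice under union, so $\beta$ is a homomorphism
into a member of $\pv V$.

\begin{proof}[Proof of \textup{(a)}]
  If $(x,m)$ represents $y$ and $ya$ is defined, then $(x,m)\cdot a$
  represents $ya$. Indeed, if $a$ is an exit of $x$, the new state is
  $(ya,1)$. If it is not, then $ya\R y\R x$, and we append $a$ to the path
  witnessing that $(x,m)$ represents $y$. Since $(1_p,1)$ represents $1_p$,
  it follows that $(1_p,1)\cdot u$ represents $[u]$ for every path $u$ with
  origin $p$. Now apply Lemma~\ref{l:unique}.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
  As $\alpha(u)$ is idempotent, it fixes each state in its image. So it is
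  enough to show that $v$ fixes every state $(x,m)$ fixed by $u$.
  Transitions of the first kind keep the first coordinate. Those of the
  second kind lower it strictly for $\leR$, by Lemma~\ref{l:exits}. Those
  of the third kind lead to the sink. Hence the cycle labeled $u$ at
  $(x,m)$ uses only the first kind. This means that no letter of $u$ is an
  exit of $x$, and that $m\psi(u)=m$. Since $c(v)=c(u)$ and
  $\psi(v)=\psi(u)$, both statements hold for $v$ as well, and so
  $(x,m)\cdot v=(x,m)$.
\end{proof}

This completes the proof of Theorem~\ref{t:lifting}, and with it those of
Theorems~\ref{t:semigroups} and~\ref{t:monoids}.

\section{Proof of Theorem~\ref{t:delay}}\label{s:delay}

We use the standard description of semidirect products with $\pv D_k$;
see~\cite{Straubing} and~\cite[Section~10.6]{AlmeidaBook}. Let $X$ be a
finite alphabet. For $w\in X^+$ of length greater than $k$, let
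$\Phi_k(w)\in(X^{k+1})^+$ list the successive factors of length $k+1$ of
$w$. Let $\eta\colon X^+\to S$ be an onto homomorphism, and let $\pv W$ be
a pseudovariety of semigroups containing $\pv{Sl}$. Then
$S\in\pv W\ast\pv D_k$ if and only if there is a homomorphism $\psi$ from
$(X^{k+1})^+$ to a member of $\pv W$ such that, for $|w|>k$, the element
$\eta(w)$ is determined by $\psi(\Phi_k(w))$ and by the prefix and the
suffix of length $k$ of $w$.

Define a semigroupoid $C(\eta)$ with vertex set $X^k$ as follows. Its edges
from $p$ to $q$ are the triples $(p,\eta(w),q)$ such that $|w|>k$ and $w$
has prefix $p$ and suffix $q$. The product is
\begin{equation*}
  (o,\eta(wp),p)\,(p,\eta(pu),q)=(o,\eta(wpu),q),
\end{equation*}
which is well defined because
$\eta(wpu)=\eta(wp)\eta(u)=\eta(w)\eta(pu)$. The de Bruijn graph with edge
set $X^{k+1}$ generates $C(\eta)$, and its paths are the words
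$\Phi_k(w)$. In view of~\eqref{eq:division}, the above description reads
\begin{equation}\label{eq:de-bruijn}
  S\in\pv W\ast\pv D_k\iff C(\eta)\in g\pv W.
\end{equation}

\begin{proof}[The case $\pv Z=\pv K$]
  Let $S\in\pv K\malcev(\pv V\ast\pv D_k)$, and let $\bar\eta$ be $\eta$
  followed by the quotient map onto $S/{\sim}$. By
  Proposition~\ref{p:quotient} and~\eqref{eq:de-bruijn}, we have
  $C(\bar\eta)\in g\pv V$. We claim that $C(\eta)/{\sim}$ is a quotient of
  $C(\bar\eta)$. Granting this, Theorem~\ref{t:lifting} gives
  $C(\eta)\in g(\pv K\malcev\pv V)$, that is,
  $S\in(\pv K\malcev\pv V)\ast\pv D_k$.

  To prove the claim, take edges $s=(p,\eta(pu),q)$ and $t=(p,\eta(pv),q)$
  with $u,v\in X^+$ and $\eta(pu)\sim\eta(pv)$ in $S$. By symmetry, it
  suffices to show that $xs\R x$ implies $xs=xt$. Such an $x$ is not an
  adjoined identity, so $x=(o,\eta(wp),p)$, and there is $u'\in X^*$ such
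  that $puu'$ ends with $p$ and $\eta(wpuu')=\eta(wp)$. Write
  $wp(uu')^k=w'p$. Then $\eta(w'p)=\eta(wp)$, and $wp$ is a prefix of $w'$.
  Hence
  \begin{equation*}
    \eta(w')\leR\eta(wp)=\eta(w'puu')\leR\eta(w')\eta(pu).
  \end{equation*}
  The definition of $\sim$ in $S$ now gives $\eta(w'pu)=\eta(w'pv)$, which
  means that $xs=xt$.
\end{proof}

\begin{proof}[The cases $\pv Z=\pv D$ and $\pv Z=\LI$]
  The description of $\pv W\ast\pv D_k$ is left-right symmetric, so the
  inclusion for $\pv D$ follows by duality. In the notation of
  Proposition~\ref{p:alternation}, induction on $n$ then gives
  $(\pv V\ast\pv D_k)_n\subseteq\pv V_n\ast\pv D_k$. Taking unions, we
  obtain the inclusion for $\LI$.
\end{proof}

\end{document}
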